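\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\reals}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\Po}{\mathcal P}
\newcommand{\join}{\vee}
\newcommand{\meet}{\wedge}
\newcommand{\xd}{x_\downarrow}
\newcommand{\xu}{x^\uparrow}
\newcommand{\ep}{\epsilon}
\newcommand{\set}[1]{\{#1\}}

\begin{document}
\title{Lattice congruences and fans: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Reading's theorem that a lattice congruence of the weak order on a finite Coxeter group defines a complete fan whose faces and shellings can be read from the quotient lattice.
The proof also gives the general form of the theorem, for posets of regions of hyperplane arrangements.
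The fan property, previously obtained by a rank-two analysis and a local-to-global argument, follows from one pair of inequalities between the regions containing points $x$, $y$ and $x+y$.
The homotopy types of intervals are then computed directly in the quotient.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}
The normal fans of the associahedron and of the cube can both be obtained by gluing together chambers of the Coxeter fan of the symmetric group.
In each case the sets of chambers being glued are the classes of a lattice congruence of the weak order.
Reading~\cite{Hopf} proved that every lattice congruence, on every finite Coxeter group, defines a fan in this way.
These fans include the Cambrian fans~\cite{RS} and the normal fans of quotientopes~\cite{PS}.
The purpose of this paper is to give a short proof of Reading's theorem.

A {\em fan lattice} is a complete fan together with a lattice order on its maximal cones, such that the union over any interval is a polyhedral cone and the maximal cones containing any given cone form an interval.
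Intervals of the latter kind are {\em facial}.
A fan lattice is {\em atomic-facial} if an interval is facial exactly when its atoms join to its top element.
It is {\em homotopy facial} if the facial interval of a cone of codimension $k$ has the homotopy type of a $(k-2)$-sphere, while all other intervals are contractible.
The remaining terms in the following theorem are defined in Section~\ref{fans}.

\begin{theorem}[{\cite[Theorem 1.1]{Hopf}}]
\label{main}
Let $W$ be a finite Coxeter group with Coxeter fan~$\F$, and let $\Theta$ be a lattice congruence of the weak order on $W$.
The unions of chambers over $\Theta$-classes are the maximal cones of a complete fan $\F_\Theta$ refined by~$\F$.
The pair $(\F_\Theta,W/\Theta)$ is a homotopy facial and atomic-facial fan lattice.
It is bisimplicial with respect to each linear functional that attains its minimum on the unit sphere in the interior of the identity chamber.
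Every linear extension of $W/\Theta$ shells the sphere associated to $\F_\Theta$.
\end{theorem}

We prove the theorem in its general form~\cite[Theorem 5.1]{Hopf}, which appears below as Theorem~\ref{main gen}.

The proof in~\cite{Hopf} has two substantial parts.
The first shows that the glued cones meet in common faces.
A rank-two case analysis, propagated across a facet, handles cones meeting in codimension one, and an induction along galleries handles the rest.
The second part determines the homotopy types of intervals by lifting them to the poset of regions.
It uses a theorem of Edelman and Walker~\cite{EW} and a theorem on parabolic congruences from~\cite{congruence}.
The first part was later developed into a general local-to-global criterion for coarsenings~\cite{Coarsening}, and the subject is surveyed in~\cite{chapter}.
McConville~\cite{McC} obtained the dichotomy between spheres and contractible intervals from semidistributivity.
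Dermenjian, Hohlweg and Pilaud~\cite{DHP} described all cones of $\F_\Theta$ by means of the facial weak order.
Reading and Thummar~\cite{RT} have announced results on homotopy types and shellings for those meet-congruences that define fans.

We replace the first part by a direct calculation.
The regions containing a point $x$ form an interval $[\xd,\xu]$.
If $R$ is a region containing $y$ and $T$ is a region containing $x+y$, then a comparison of signs gives
\begin{equation}
\label{key}
\xd\meet R\ \le\ T\ \le\ \xu\join R.
\end{equation}
Suppose that $x$ lies in the glued cone containing $R$.
Modulo $\Theta$ we then have $\xd\le R\le\xu$, so \eqref{key} collapses to $\xd\le T\le\xu$.
Thus $x$ also lies in the glued cone containing $T$.
This is precisely the condition for the two cones to meet in a face, whatever the dimension of their intersection.
For the second part we exhibit, for each set of upper covers of an element of the quotient, a point whose facial interval has exactly these atoms.
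Beyond elementary facts about cones and arrangements, the proof quotes only the Crosscut Theorem and the Bruggesser-Mani shelling of a polytope.

The use of~\eqref{key} appears to be new, but several other ingredients are not.
The regions $\xd$ and $\xu$ are classical (see~\cite[Lemma 4.2.12]{OM} and~\cite{DHMP}), and are analogous to the two torsion classes attached to a stability vector in~\cite{BKT}.
Our last step extends to quotients Bj\"orner's computation~\cite{Bj84} for the weak order itself.
The arguments for shellability and for the bisimplicial property are essentially those of~\cite{Hopf}.
Every lemma that we share with~\cite{Hopf} is proved here.

Sections~\ref{lattices} and~\ref{fans} collect the necessary background on lattices and on fans.
Section~\ref{regions} studies the regions containing a point and proves~\eqref{key}.
The general form of Theorem~\ref{main} is stated and proved in Section~\ref{quo}.

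\section{Lattice quotients}
\label{lattices}
In this section we record how intervals and covers pass to a quotient.
Let $\Theta$ be a congruence on a finite lattice $P$, let $L=P/\Theta$, and let $\eta:P\to L$ be the quotient homomorphism.
We write $a\lessdot c$ when $c$ covers $a$.
The {\em atoms} of an interval $[a,e]$ are its elements covering $a$, and the interval is {\em atomic} if their join is $e$.
For a set $J$ of elements covering $a$, the join $\bigvee J$ is understood to be $a$ when $J$ is empty.
The following lemma is well known; compare~\cite[Lemma 2.1 and Proposition 2.2]{Hopf}.

\begin{lemma}
\label{quotient}
\begin{enumerate}
\item[(i)] If $Q\le R$ in $P$, then $\eta([Q,R])=[\eta(Q),\eta(R)]$.
\item[(ii)] The preimage of an interval of $L$ is an interval of $P$.
\item[(iii)] If $R$ is the top element of a class $a\in L$, then $\eta$ is a bijection from the elements covering $R$ to the elements covering $a$.
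The dual statement holds for the bottom element of the class.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\eta(Q)\le\eta(T)\le\eta(R)$, then $Q\join(T\meet R)$ is in $[Q,R]$ and has image $\eta(T)$.
This gives (i).
The preimage of an interval is a nonempty order-convex sublattice of a finite lattice, which gives (ii).

If $R\lessdot R'$, then $\eta(R')\neq a$, so $a\lessdot\eta(R')$ by (i).
Two distinct elements covering $R$ have meet $R$, so their images have meet $a$ and are distinct.
Finally, if $a\lessdot\eta(T)$, choose $R'$ with $R\lessdot R'\le R\join T$.
Then $a<\eta(R')\le\eta(T)$, so $\eta(R')=\eta(T)$.
\end{proof}

The homotopy type of an open interval is that of its complex of chains.
We use the Crosscut Theorem~\cite[Theorem 10.8]{Top} in the following form.

\begin{theorem}
\label{crosscut}
Let $a<e$ in a finite lattice and let $J$ be the set of atoms of $[a,e]$.
Then $(a,e)$ is homotopy equivalent to the simplicial complex $\set{K\subseteq J:\bigvee K\neq e}$.
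\end{theorem}

\section{Fans and fan posets}
\label{fans}
In this section we give a criterion for recognizing a fan and recall the terminology of~\cite{Hopf}.
Cones are closed and polyhedral, and faces of cones are nonempty.
A {\em fan} in $\reals^d$ is a finite family of cones, closed under taking faces, in which any two cones meet in a common face.
It is {\em complete} if its union is $\reals^d$.
In a complete fan, each facet of a maximal cone lies in exactly two maximal cones.
For this and other elementary polyhedral facts, see~\cite{Ziegler}.

\begin{lemma}
\label{criterion}
Let $\C$ be a finite set of cones.
Suppose that for all $C,D\in\C$,
\[x,y\in C\ \mbox{ and }\ x+y\in D\quad\Longrightarrow\quad x\in D.\]
Then the faces of the members of $\C$ form a fan.
\end{lemma}
\begin{proof}
Choose $z$ in the relative interior of $C\cap D$, and let $G$ be the face of $C$ having $z$ in its relative interior.
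Then $C\cap D\subseteq G$.
If $x\in G$, then $z-\ep x\in G$ for small $\ep>0$, so $\ep x\in D$ by hypothesis.
Thus $C\cap D=G$ is a face of $C$, and by symmetry a face of $D$.
If $F$ and $F'$ are faces of $C$ and $D$ respectively, then $F\cap F'=(F\cap D)\cap(C\cap F')$ is a face of $C\cap D$.
It is therefore a face of $C$ and of $D$, and hence of $F$ and of $F'$.
\end{proof}

Let $\F$ be a complete fan and let $L$ be a partial order on its maximal cones.
The pair $(\F,L)$ is a {\em fan poset} if the union over each interval of $L$ is a cone and if, for each $F\in\F$, the maximal cones containing $F$ form an interval.
This interval is the {\em facial interval} of $F$.
A fan poset is a {\em fan lattice} when $L$ is a lattice.
It is {\em atomic-facial} if its facial intervals and its atomic intervals coincide.
It is {\em homotopy facial} if $(a,e)$ is homotopy equivalent to a sphere of dimension $d-2-\dim F$ whenever $[a,e]$ is the facial interval of $F$, and is contractible whenever $[a,e]$ is not facial.
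As usual, $(a,e)$ counts as a $(-1)$-sphere if $a\lessdot e$ and as a $(-2)$-sphere if $a=e$.

A linear functional $b$ {\em induces} $(\F,L)$ if, for each cover $C\lessdot D$, it is positive on the normal to $C\cap D$ pointing from $C$ to $D$.
Suppose in addition that, for each maximal cone, the outward unit facet normals with $b>0$ are linearly independent, and so are those with $b<0$.
Then $(\F,L)$ is {\em bisimplicial} with respect to $b$.

The smallest cone of $\F$ is a subspace $V$, and it is the largest subspace contained in any cone of $\F$.
The fan cuts the unit sphere of $V^\perp$ into a regular CW complex, its {\em associated sphere}.
An ordering $F_1,\ldots,F_t$ of the maximal cells of a pure regular CW complex of dimension $m$ is a {\em shelling} if $m\le0$, or if the following holds for each $j$.
The set $F_j\cap\bigcup_{i<j}F_i$ is a union of $(m-1)$-dimensional faces of $F_j$, nonempty when $j>1$, and the boundary of $F_j$ has a shelling in which these faces come first.
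We need the theorem of Bruggesser and Mani~\cite{BM}; see also~\cite[Section 8.2]{Ziegler}.

\begin{theorem}
\label{line shelling}
The boundary complex of a convex polytope has a shelling.
Given a point $p$ in the affine hull of the polytope and on no facet hyperplane, the shelling can be chosen to begin with the facets whose hyperplanes separate $p$ from the relative interior of the polytope.
\end{theorem}

\section{The regions containing a point}
\label{regions}
In this section we prove three lemmas about posets of regions.
Fix a central hyperplane arrangement $\A$ in $\reals^d$.
Its {\em regions} are the closures of the components of its complement, and they are the maximal cones of a complete fan $\F$.
The {\em walls} of a region are its facet hyperplanes.
The arrangement is {\em simplicial} if the walls of each region have linearly independent normals.

Fix a region $B$ and a point $p$ in its interior.
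For each $H\in\A$ choose a linear form $f_H$ with kernel $H$ and with $f_H(p)<0$.
Let $S(R)$ be the set of $H\in\A$ such that $f_H$ is positive on the interior of the region $R$.
Then
\begin{equation}
\label{region}
R=\set{x: f_H(x)\ge0\mbox{ for }H\in S(R),\ \ f_H(x)\le0\mbox{ for }H\notin S(R)}.
\end{equation}
Edelman's {\em poset of regions}~\cite{Edelman} is the order $\Po(\A,B)$ in which $Q\le R$ means $S(Q)\subseteq S(R)$.
Its covers are the pairs of regions sharing a facet.
Crossing a wall $H$ of $R$ adds $H$ to $S(R)$ or removes it, and we call $H$ an {\em upper} or a {\em lower} wall of $R$ accordingly.
From now on we assume that $P=\Po(\A,B)$ is a lattice.

For $x\in\reals^d$, let $\xd$ and $\xu$ be the regions whose interiors contain $x+\ep p$ and $x-\ep p$ respectively, for small $\ep>0$.
Thus
\[S(\xd)=\set{H\in\A:f_H(x)>0},\qquad S(\xu)=\set{H\in\A:f_H(x)\ge0}.\]
Comparing with~\eqref{region}, we obtain the first lemma.

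\begin{lemma}
\label{point}
A region $R$ contains $x$ if and only if $\xd\le R\le\xu$.\qed
\end{lemma}

The second lemma is the key to the proof.

\begin{lemma}
\label{sum}
Let $x,y\in\reals^d$, let $R$ be a region containing $y$ and let $T$ be a region containing $x+y$.
Then $\xd\meet R\le T\le\xu\join R$.
\end{lemma}
\begin{proof}
If $H\in S(\xd\meet R)$, then $H$ is in both $S(\xd)$ and $S(R)$.
Thus $f_H(x)>0$ and $f_H(y)\ge0$, so $f_H(x+y)>0$ and $H\in S(T)$.
If $H\notin S(\xu\join R)$, then $H$ is in neither $S(\xu)$ nor $S(R)$.
Thus $f_H(x)<0$ and $f_H(y)\le0$, so $f_H(x+y)<0$ and $H\notin S(T)$.
\end{proof}

The third lemma is part of~\cite[Theorem 4.2]{Hopf}.

\begin{lemma}
\label{atomic}
The interval $[\xd,\xu]$ is atomic.
\end{lemma}
\begin{proof}
Let $T$ be the join of its atoms, and let $t$ be an interior point of $T$.
If $H$ is a wall of $\xd$ containing $x$, then $H$ is an upper wall, and the region across $H$ is an atom of $[\xd,\xu]$.
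Thus $f_H(t)>0$.
It follows that for small $\ep>0$ the point $x-\ep t$ satisfies every facet inequality of $\xd$ strictly, so it is interior to $\xd$.
Now let $H$ be any hyperplane of $\A$ containing $x$.
Since $H\notin S(\xd)$, we have $f_H(x-\ep t)<0$, so $f_H(t)>0$ and $H\in S(T)$.
Since also $\xd\le T\le\xu$, we conclude that $T=\xu$.
\end{proof}

\section{Congruences and fans}
\label{quo}
We now prove the general form of Theorem~\ref{main}.

\begin{theorem}[{\cite[Theorem 5.1]{Hopf}}]
\label{main gen}
Suppose that $\Po(\A,B)$ is a lattice, let $\Theta$ be a lattice congruence on it, and let $L=\Po(\A,B)/\Theta$.
Let $b$ be any linear functional attaining its minimum on the unit sphere in the interior of $B$.
The unions of regions over $\Theta$-classes are the maximal cones of a complete fan $\F_\Theta$ refined by $\F$, and the following hold.
\begin{enumerate}
\item[(i)] $(\F_\Theta,L)$ is a fan lattice.
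\item[(ii)] $(\F_\Theta,L)$ is induced by $b$.
\item[(iii)] Every linear extension of $L$ shells the sphere associated to $\F_\Theta$.
\item[(iv)] When $\A$ is simplicial, $(\F_\Theta,L)$ is homotopy facial, atomic-facial and bisimplicial with respect to $b$.
\end{enumerate}
\end{theorem}

A Coxeter arrangement is simplicial, and its poset of regions is the weak order, which is a lattice~\cite{Bj84,BEZ}.
So Theorem~\ref{main gen} contains Theorem~\ref{main}.
Propositions~\ref{convex} and~\ref{fan} construct the fan and prove (i).
Proposition~\ref{facets} gives (ii) and the bisimplicial property, and Proposition~\ref{shelling} gives (iii).
Propositions~\ref{cones} and~\ref{homotopy} complete the proof of (iv).

For $a\in L$, let $C_a$ be the union of the regions in the class $a$.
For $x\in\reals^d$, put $I(x)=\set{a\in L:x\in C_a}$.
By Lemma~\ref{point}, $I(x)$ is the image of $[\xd,\xu]$ under the quotient map $\eta$.
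Therefore Lemma~\ref{quotient}(i) gives
\begin{equation}
\label{I}
I(x)=[\eta(\xd),\eta(\xu)].
\end{equation}

\begin{proposition}
\label{convex}
For any interval $[a,e]$ of $L$, the union of the sets $C_c$ with $c\in[a,e]$ is a polyhedral cone.
In particular, each $C_a$ is a polyhedral cone.
\end{proposition}
\begin{proof}
By Lemma~\ref{quotient}(ii), this is the union of the regions in some interval $[Q,R]$ of $P$.
A point $x$ is in the union if and only if $[\xd,\xu]$ meets $[Q,R]$.
Since $P$ is a lattice, this happens if and only if $Q\le\xu$ and $\xd\le R$.
These conditions say that $f_H(x)\ge0$ for $H\in S(Q)$ and $f_H(x)\le0$ for $H\notin S(R)$.
\end{proof}

\begin{proposition}
\label{fan}
The cones $C_a$ are the maximal cones of a complete fan $\F_\Theta$ refined by $\F$.
The pair $(\F_\Theta,L)$ is a fan lattice whose facial intervals are the intervals $I(x)$.
\end{proposition}
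\begin{proof}
Suppose that $x,y\in C_a$ and $x+y\in C_c$.
Choose a region $R$ in the class $a$ containing $y$, and a region $T$ in the class $c$ containing $x+y$.
By~\eqref{I} we have $\eta(\xd)\le a\le\eta(\xu)$.
Applying $\eta$ to Lemma~\ref{sum}, we obtain
\[\eta(\xd)=\eta(\xd)\meet a\ \le\ c\ \le\ \eta(\xu)\join a=\eta(\xu).\]
Thus $x\in C_c$, and by Lemma~\ref{criterion} the faces of the cones $C_a$ form a fan $\F_\Theta$.

The cones $C_a$ are full-dimensional and cover $\reals^d$, and an interior point of a region lies in only one of them.
So the fan is complete and $L$ indexes its maximal cones.
Each $C_a$ is a union of regions, so each of its faces is a union of faces of regions, and $\F$ refines $\F_\Theta$.
Finally, let $F\in\F_\Theta$ and let $x$ be in the relative interior of $F$.
Since $C_a\cap F$ is a face of $F$, the cone $C_a$ contains $F$ if and only if it contains $x$.
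Thus the maximal cones containing $F$ form the interval $I(x)$.
Every point $x$ arises in this way for some $F$.
\end{proof}

Suppose that $a\lessdot c$, and let $R$ be the top region of the class $a$.
By Lemma~\ref{quotient}(iii), exactly one region $R_c$ in the class $c$ covers $R$.
Write $H_{ac}$ for the wall between $R$ and $R_c$.
For fixed $a$, the hyperplanes $H_{ac}$ are the distinct upper walls of $R$.

\begin{proposition}
\label{facets}
The facets of $C_a$ are the {\em upper facets} $C_a\cap C_c=C_a\cap H_{ac}$ for $a\lessdot c$ and the {\em lower facets} $C_a\cap C_c=C_a\cap H_{ca}$ for $c\lessdot a$.
When $a\lessdot c$, the form $f_{H_{ac}}$ is nonpositive on $C_a$ and nonnegative on $C_c$.
The functional $b$ induces $(\F_\Theta,L)$, which is bisimplicial with respect to $b$ if $\A$ is simplicial.
\end{proposition}
\begin{proof}
A facet of $C_a$ lies in exactly two maximal cones and is their intersection.
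These two cones form a facial interval, and hence a cover.
Conversely, if $a\lessdot c$, then $C_a\cap C_c$ is a proper face of both cones and contains the $(d-1)$-dimensional cone $R\cap R_c$.
So it is the facet of each that lies in $H_{ac}$.
The signs of $f_{H_{ac}}$ on $C_a$ and $C_c$ are its signs on $R$ and $R_c$.

The functional $b$ is a negative multiple of the inner product with a point in the interior of $B$.
It is therefore positive on the normal to $H\in\A$ that points toward the side where $f_H>0$.
Thus $b$ induces $(\F_\Theta,L)$.
The outward normals of $C_a$ with $b>0$ are those of its upper facets, and these are outward normals of the top region of the class.
Dually, those with $b<0$ are outward normals of the bottom region.
When $\A$ is simplicial, each of the two sets is linearly independent.
\end{proof}

The next proof follows~\cite[Proposition 3.4]{Hopf}, which in turn is modeled on~\cite[Proposition 4.3.2]{OM}.

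\begin{proposition}
\label{shelling}
Every linear extension $a_1,\ldots,a_t$ of $L$ is a shelling of the sphere associated to $\F_\Theta$.
\end{proposition}
\begin{proof}
Fix $j$ and write $C=C_{a_j}$.
If a point $x\in C$ lies in an earlier cone, then $a_j$ is not the bottom of the interval $I(x)$.
So $a_j$ covers an element of $I(x)$, and $x$ lies in a lower facet of $C$.
Conversely, each lower facet lies in an earlier cone.
Thus $C\cap\bigcup_{i<j}C_{a_i}$ is the union of the lower facets of $C$, and there is at least one lower facet when $j>1$.

It remains to shell the boundary of the cell of $C$ with the lower facets first.
We pass to the quotient of $\reals^d$ by the smallest cone of $\F_\Theta$, keeping the name $p$ for the image of $p$.
Then $C$ contains no line, and we may assume that the sphere has positive dimension.
Let $g_1,\ldots,g_k$ be linear forms, nonnegative on $C$, that define its facets.
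By Proposition~\ref{facets}, $g_i(p)$ is negative for lower facets and positive for upper facets.
Any positive combination $\lambda$ of the $g_i$ is positive on $C-\set{0}$, so $C\cap\lambda^{-1}(1)$ is a polytope isomorphic to the cell of $C$.
If $C$ has no upper facet, any shelling of the boundary of this polytope will do.
Otherwise some $g_i(p)$ is positive, so we can choose $\lambda$ with $\lambda(p)=1$.
The facet hyperplanes separating $p$ from the relative interior of the polytope are then exactly the lower ones, and Theorem~\ref{line shelling} applies.
\end{proof}

\begin{proposition}
\label{cones}
Every facial interval of $L$ is atomic.
If $\A$ is simplicial and $J$ is a set of elements covering $a\in L$, then $[a,\bigvee J]$ has atom set $J$ and is the facial interval of a unique cone.
This cone has dimension $d-|J|$.
\end{proposition}
\begin{proof}
By Lemma~\ref{quotient}(i), $\eta$ sends each atom of $[\xd,\xu]$ either to the bottom of $I(x)$ or to an atom of $I(x)$.
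Since $\eta$ preserves joins, Lemma~\ref{atomic} implies that $I(x)$ is atomic.

Now let $\A$ be simplicial and let $R$ be the top region of the class $a$.
Since the walls of $R$ have independent normals, there is a point $x\in R$ that lies on the walls $H_{ac}$ for $c\in J$ and on no other wall of $R$.
In particular $x$ is on no lower wall, so $R$ covers no region containing $x$.
Thus $R=\xd$, and $a$ is the bottom of $I(x)$.
By Proposition~\ref{facets}, an element $c$ covering $a$ is in $I(x)$ if and only if $x\in H_{ac}$, that is, if and only if $c\in J$.
So $I(x)$ has atom set $J$.
Being atomic, it equals $[a,\bigvee J]$.

Let $F$ be any cone with this facial interval.
As a face of $C_a$, the cone $F$ is cut out of $C_a$ by the facets containing it.
By Proposition~\ref{facets} these are the facets $C_a\cap C_c$ for $c\in J$, so
\[F=C_a\cap\bigcap_{c\in J}H_{ac}.\]
This cone lies in a subspace of dimension $d-|J|$ and contains a face of $R$ of that dimension.
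\end{proof}

\begin{proposition}
\label{homotopy}
If $\A$ is simplicial, then $(\F_\Theta,L)$ is atomic-facial and homotopy facial.
\end{proposition}
\begin{proof}
Let $[a,e]$ be an interval of $L$ with atom set $J$.
By Proposition~\ref{cones}, it is facial if and only if $e=\bigvee J$, so $(\F_\Theta,L)$ is atomic-facial.
If $a=e$, the interval belongs to the $d$-dimensional cone $C_a$ and counts as a $(-2)$-sphere, as required.

Suppose that $a<e$.
If $K$ is a proper subset of $J$, then $\bigvee K\neq e$, because $[a,\bigvee K]$ has atom set $K$.
So the complex of Theorem~\ref{crosscut} contains every proper subset of $J$, and it contains $J$ exactly when $[a,e]$ is not facial.
In that case the complex is a simplex, and $(a,e)$ is contractible.
If instead $[a,e]$ is the facial interval of $F$, the complex is the boundary of a simplex, a sphere of dimension $|J|-2=d-2-\dim F$.
\end{proof}

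This completes the proof of Theorem~\ref{main gen}, and with it the proof of Theorem~\ref{main}.

\end{document}
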